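\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\ep{\varepsilon}
\def\bl{\bar\ell}
\def\bm{\bar m}

\begin{document}

\title{A Short Proof of Persistence for the \\ Latent Voter Model on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the latent voter model, a voter who changes opinion is frozen for an exponential time with rate $\lambda$. Huo and Durrett studied this process on configuration model graphs with $n$ vertices and degrees between $3$ and $M$. Their main theorem says that if $\log n\ll\lambda\ll n$, then the density of each opinion stays near $1/2$ for longer than any power of $n$. We give a short proof of persistence for time $e^{cn/\lambda}$, valid for all large $\lambda$, and of their ODE limit. It uses a martingale inequality and three coalescing random walks run for a bounded time. We also show that the mean time to consensus is at most $C\lambda^2e^{Cn/\lambda}$. Hence, for $\lambda\to\infty$, persistence beyond every power of $n$ holds exactly when $\lambda\ll n/\log n$. The lower restriction in the original theorem can be dropped, and the upper one has to be corrected.
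\end{abstract}

\section{Introduction}

The latent voter model of Lambiotte, Saram\"aki, and Blondel \cite{LSB} is a voter model in which each change of opinion is followed by a rest. Every vertex $x$ of a graph has a state $\xi_t(x)\in\{1,2,1^*,2^*\}$. The number is its opinion. Starred vertices are \emph{latent} and the others are \emph{active}. Given voting rates $q(x,y)$, let $f_i$ be the sum of $q(x,y)$ over the neighbors $y$ with opinion $i$. The transitions at $x$ are
\begin{center}
\begin{tabular}{cc}
$1 \to 2^*$ at rate $f_2$, &\qquad $1^* \to 1$ at rate $\lambda$, \\
$2 \to 1^*$ at rate $f_1$, &\qquad $2^* \to 2$ at rate $\lambda$.
\end{tabular}
\end{center}
We call those on the left \emph{flips} and those on the right \emph{wake-ups}. Huo and Durrett \cite{HD} found that on random graphs even a short latent period drives the density to $1/2$ and holds it there. The purpose of this paper is to prove this simply, and to determine how long the effect lasts.

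\subsection{Random graphs}

Fix a distribution $(p_k)$ on $\{3,\dots,M\}$. Let $G_n$ be the configuration model on $n$ vertices with i.i.d.\ degrees $d(x)$ from this distribution, conditioned to have an even degree sum and to be simple. As in \cite{HD}, we treat two versions of the process. In both, $q(x,y)=0$ unless $x\sim y$.

\medskip\noindent
(i) In the \emph{site version}, $q(x,y)=1/d(x)$ for $x\sim y$, and $\pi(x)=d(x)/\sum_y d(y)$.

\medskip\noindent
(ii) In the \emph{edge version}, $q(x,y)=1$ for $x\sim y$, and $\pi(x)=1/n$.

\medskip\noindent
In either case the random walk with jump rates $q$ is reversible with respect to $\pi$, and
\begin{equation}\label{basic}
\sum_y q(x,y)\le M,\qquad \frac1{Mn}\le \pi(x)\le \frac Mn .
\end{equation}
Define the density of 1's, and the weighted density of opinion 1, by
$$
U^n(t)=\frac1n\sum_x 1_{\{\xi_{\lambda t}(x)=1\}},\qquad
V^n(t)=\sum_x\pi(x)1_{\{\xi_{\lambda t}(x)\in\{1,1^*\}\}}.
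$$
The first result is the ODE limit of \cite[Theorem 2]{HD}, without the assumption $\lambda_n\gg\log n$. (Theorem numbers for \cite{HD} refer to the arXiv version.)

\begin{theorem}\label{ode}
Suppose $1\ll\lambda_n\ll n$ and $V^n(0)\to u_0$ in probability. Let $u$ solve
\begin{equation}\label{ODE}
\frac{du}{dt}=c_p\,u(1-u)(1-2u)
\end{equation}
with $u(0)=u_0$, where $c_p>0$ is given by \eqref{cp}. Then $U^n\to u$ in probability, uniformly on compact subsets of $(0,\infty)$. The convergence is uniform on compact subsets of $[0,\infty)$ if all vertices are initially active and either
\begin{itemize}
\item[(a)] we are in the edge version, or
\item[(b)] $\xi_0$ has the product distribution with density $u_0$.
\end{itemize}
\end{theorem}

\begin{remark}
In cases (a) and (b) the hypothesis on $V^n(0)$ is the same as $U^n(0)\to u_0$. For general initial states in the site version, $U^n(0)$ and $V^n(0)$ may have different limits. The first assertion shows that the latter is then the correct initial value.
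\end{remark}

\subsection{Duality}

The proof in \cite{HD} follows the theory of voter model perturbations \cite{CDP,CD}. It is built on a branching and coalescing dual process, whose particles must mix on the whole graph between branchings. This calls for hitting time estimates on neighborhoods of growing radius. Persistence then requires all moments of the sizes of the coalescing clusters, and high moments of the drift.

None of this is needed here. Our argument has three steps.

\begin{itemize}
\item We add a correction of size $1/\lambda$ to the weighted density, to account for the votes that latent vertices are about to miss. Up to a small error, the drift of the corrected density is $g/\lambda$, where $g$ is a cubic polynomial in the opinions.
\item We compute the mean of $g$ in the \emph{ordinary} voter model after a time $T$, using three coalescing walks. Since $g$ is an average over the graph, mixing in $L^2(\pi)$ is enough. Thus $T$ can be a constant, independent of $n$.
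\item Over a time $T$, one martingale inequality shows that $g$ in the latent model is close to this mean, except with probability exponentially small in $n$.
\end{itemize}

\subsection{Long time survival}

We say that a statement holds for \emph{typical} $G_n$ if the probability that $G_n$ satisfies it tends to 1. The symbols $P$ and $E$ refer to the process on a given graph, while ``in probability'' and ``with high probability'' include the randomness of the graph. Constants $c,C,\lambda_0\in(0,\infty)$ may change from line to line. They never depend on $n$, $\lambda$, the realization of the graph, or the initial state.

\begin{theorem}\label{persist}
Let $a,\ep>0$. There are $T_0,\lambda_0,c,C$ such that the following holds for typical $G_n$. If $\lambda_0\le\lambda\le n$ and each opinion is initially held by at least $an$ vertices, then
$$
P\Big(|U^n(t)-1/2|\le\ep\ \text{ for all } t\in[T_0,e^{cn/\lambda}]\Big)\ge 1-Ce^{-cn/\lambda}.
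$$
\end{theorem}

The exponent has the right order. Let $\tau_{\rm abs}$ be the time at which $\xi_t$ reaches $\equiv1$ or $\equiv2$.

\begin{theorem}\label{upper}
There are $\lambda_0,C$, depending only on $M$, such that if $G_n$ is connected and $\lambda\ge\lambda_0$, then $E\tau_{\rm abs}\le C\lambda^2e^{Cn/\lambda}$ for every initial state.
\end{theorem}

\begin{corollary}
Suppose $1\ll\lambda_n\le n$ and $0<\ep<1/2$, and that each opinion is initially held by at least $an$ vertices. Take $T_0$ from Theorem \ref{persist}. The statement
\begin{quote}
for every $k<\infty$, with high probability $|U^n(t)-1/2|\le\ep$ for all $t\in[T_0,n^k]$
\end{quote}
is true if and only if $\lambda_n\ll n/\log n$.
\end{corollary}

\begin{proof}
If $\lambda_n\ll n/\log n$, then eventually $e^{cn/\lambda_n}\ge n^k$, and Theorem \ref{persist} applies. Otherwise $\lambda_n\ge\eta n/\log n$ along a subsequence, for some $\eta>0$. Typical $G_n$ is connected (see Section 2.1), so along this subsequence $E\tau_{\rm abs}\le Cn^{2+C/\eta}$. For $k>2+C/\eta$, Markov's inequality shows that $U^n(n^k)\in\{0,1\}$ with high probability.
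\end{proof}

The statement in the corollary is the main result of Huo and Durrett \cite[Theorem 3]{HD}, where it is asserted for $\log n\ll\lambda_n\ll n$. We therefore prove it in the whole range where it is true, and show that it fails in the rest, for example when $\lambda_n=n/\sqrt{\log n}$. The gap in \cite{HD} is that the martingale error in each step of the iteration is $e^{-cn/\lambda}$, which need not be smaller than every power of $n$. Huo and Durrett also expected survival for a time exponential in $n$. Theorems \ref{persist} and \ref{upper} show that this holds for large fixed $\lambda$, but not when $\lambda\to\infty$.

Theorems \ref{ode}, \ref{persist}, and \ref{upper} are proved in Sections 2, 3, and 4. Several ingredients have earlier sources. Correcting a slow variable is the perturbed test function method, see \cite{PSV}. Lemma \ref{dual} is a three-particle analogue of a two-particle estimate of Chen, Choi, and Cox \cite[Section 6]{CCC}. Chen \cite{Chen} has obtained ODE limits for a different class of voter model perturbations on finite graphs. The combination of an exponential martingale with Gronwall's inequality is that of Darling and Norris \cite{DN}. The identification of $c_p$ through coalescence probabilities, and the idea of iterating a finite time estimate, are in \cite{HD}.

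\section{Proof of Theorem \ref{ode}}

\subsection{Two facts about the graph}

We use two standard results on the configuration model. The events on which we condition have probability bounded away from 0 \cite[Theorem 3.1.2]{RGD}, so both results apply to $G_n$. (If all possible degrees are odd, $n$ is taken to be even.)

\medskip\noindent
\emph{Expansion} (\cite{GMS}; see \cite[Theorem 6.3.2]{RGD}). There is an $\alpha>0$ such that, for typical $G_n$, every vertex set $S$ carrying at most half of the total degree is joined to its complement by at least $\alpha\sum_{x\in S}d(x)$ edges.

\medskip
In particular, typical $G_n$ is connected. By Cheeger's inequality and the bound on the degrees, the walk has spectral gap at least a constant $\gamma>0$ in both versions. Writing $P_t$ for its semigroup, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gap}
\sum_x\pi(x)\,|P_th(x)-\pi(h)|\le e^{-\gamma t}\qquad\text{whenever } |h|\le1 .
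\end{equation}

\noindent
\emph{Local convergence} (\cite[Theorem 4.1]{vdH}). Let $\mu=\sum_kkp_k$. Let $\mathcal T$ be the Galton--Watson tree in which the root has degree $k$ with probability $p_k$, and every other vertex has degree $k$ with probability $kp_k/\mu$. For each $r$, the empirical distribution of the rooted balls of radius $r$ in $G_n$ converges in probability to the law of the ball of radius $r$ around the root of $\mathcal T$.

\medskip
Let $X_t,Y_t,Z_t$ be coalescing walks with jump rates $q$, started from $x,y,z$. Let $\tau\ge0$ be the first time two of them are at the same vertex. Put
$$
\nu(x,y,z)=\pi(x)q(x,y)q(x,z),\qquad
\kappa_n(s)=\sum_{x,y,z}\nu(x,y,z)P_{x,y,z}(\tau>s).
$$
The number of jumps made by time $s$ is dominated by a Poisson variable with mean $3Ms$. So $P_{x,y,z}(\tau>s)$ is determined by the ball of radius $r$ around $x$, up to an error that tends to 0 uniformly as $r\to\infty$. Local convergence therefore gives, for each fixed $s$,
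\begin{equation}\label{kappa}
\kappa_n(s)\to\kappa(s)=\sum_kw_k\,\mathbb P_k(\tau>s)\quad\text{in probability}.
\end{equation}
Here $w_k=kp_k/\mu$ in the site version and $w_k=k^2p_k$ in the edge version. Under $\mathbb P_k$, the walks move on $\mathcal T$ conditioned to have root degree $k$, and they start from the root and from two independent uniformly chosen neighbors of the root. As $s\to\infty$,
\begin{equation}\label{cp}
\kappa(s)\downarrow c_p:=\sum_kw_k\,\mathbb P_k(\tau=\infty)\le M^2.
\end{equation}

To see that $c_p>0$, note that with probability at least $2/3$ the two neighbors are distinct. With probability at least $1/3$, the first jump from the root then goes to a third neighbor. A walk away from the root moves outward with probability at least $2/3$ at each jump, so it avoids the root forever with probability at least $1/2$. If all three walks do so, they never meet. Thus $\mathbb P_k(\tau=\infty)\ge1/36$.

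\subsection{Computation of the reaction term}

Write $\xi=(\sigma,\ell)$, where $\sigma(x)=1$ for opinion 1, $\sigma(x)=-1$ for opinion 2, and $\ell(x)$ is the indicator that $x$ is latent. An active vertex $x$ flips at rate
$$
\rho_x=\tfrac12\sum_yq(x,y)\big(1-\sigma(x)\sigma(y)\big)\le M .
$$
Let $L$ be the generator of $\xi_t$, and define
$$
m=\sum_x\pi(x)\sigma(x),\qquad \bm=\frac1n\sum_x\sigma(x),\qquad \bl=\frac1n\sum_x\ell(x),
$$
$$
g=\frac12\sum_{x,y,z}\nu(x,y,z)\big[\sigma(x)\sigma(y)\sigma(z)-\sigma(x)\big].
$$
Note that $m(\sigma_{\lambda t})=2V^n(t)-1$. The substitution $w=2u-1$ turns \eqref{ODE} into
$$
w'=b(w),\qquad b(w)=\tfrac12c_p(w^3-w),
$$
and $|b'|\le M^2$ on $[-1,1]$.

Let $Q\sigma(x)=\sum_yq(x,y)(\sigma(y)-\sigma(x))=-2\sigma(x)\rho_x$. The corrected density is
$$
F=m-A/\lambda,\qquad\text{where}\quad A=\sum_x\pi(x)\ell(x)Q\sigma(x),\quad |A|\le 2M .
$$

\begin{lemma}\label{drift}
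Let $\Gamma=\sum_x(1-\ell(x))\rho_x$ be the total flip rate. There is a $K\ge1$, depending only on $M$, such that every transition changes $A$ by at most $K/n$, and
$$
|\lambda LF|\le K\Gamma/n,\qquad |\lambda LF-g|\le K\bl .
$$
\end{lemma}

\begin{proof}
A transition affects at most $M+1$ terms of $A$, each of size $O(1/n)$ by \eqref{basic}. This gives the first claim. Since $\sum_x\pi(x)Q\sigma(x)=0$,
$$
Lm=\sum_x\pi(x)(1-\ell(x))Q\sigma(x)=-A .
$$
Wake-ups contribute exactly $-\lambda A$ to $LA$, so their contribution to $LF$ cancels $Lm$. Writing $\Delta_xA$ for the change in $A$ when $x$ flips, we are left with
\begin{equation}\label{LF}
\lambda LF=-\sum_x(1-\ell(x))\rho_x\,\Delta_xA ,
\end{equation}
which gives the second claim.

Suppose that $x$ and all its neighbors are active. A flip at $x$ then just creates the $x$ term of $A$, so $\Delta_xA=\pi(x)\sum_zq(x,z)(\sigma(z)+\sigma(x))$. The $x$ term of \eqref{LF} is
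$$
-\frac12\sum_{y,z}\nu(x,y,z)\big(1-\sigma(x)\sigma(y)\big)\big(\sigma(z)+\sigma(x)\big).
$$
When we expand the product, $\sigma(z)-\sigma(y)$ cancels by symmetry, leaving the $x$ term of $g$. There are at most $(M+1)n\bl$ other vertices $x$, and for them both terms are $O(1/n)$. Enlarging $K$ gives the third claim.
\end{proof}

\subsection{Results for the dual process}

Let $S_t$ be the semigroup of the ordinary voter model, in which every $x$ flips at rate $\rho_x$. Its duality with coalescing walks \cite[Chapter V]{Lig} gives
\begin{equation}\label{duality}
\begin{gathered}
S_tm=m,\qquad S_t\bm(\sigma)=\frac1n\sum_xP_t\sigma(x),\\
S_tg(\sigma)=\tfrac12\mathbf E\big[\sigma(X_t)\sigma(Y_t)\sigma(Z_t)-\sigma(X_t)\big],
\end{gathered}
\end{equation}
where $\mathbf E=\sum_{x,y,z}\nu(x,y,z)E_{x,y,z}$. By reversibility and \eqref{basic}, each marginal of $\nu$ is at most $M^2\pi$. Since $\pi$ is stationary,
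\begin{equation}\label{marg}
\text{under $\mathbf E$, each of $X_t,Y_t,Z_t$ has distribution at most $M^2\pi$.}
\end{equation}

\begin{lemma}\label{dual}
(i) For $\phi\in\{m,\bm,g\}$ and $t\ge0$, changing one coordinate of $\sigma$ changes $S_t\phi(\sigma)$ by at most $6M^3/n$.

(ii) For each $\delta>0$ there is a $T\ge1$ such that, for typical $G_n$ and all $\sigma$,
$$
|S_T\bm-m|\le\delta,\qquad |S_Tg-b(m)|\le\delta .
$$
\end{lemma}

\begin{proof}
(i) The coefficient of $\sigma(v)$ in $S_tm$ or $S_t\bm$ is at most $M\pi(v)\le M^2/n$. Changing $\sigma(v)$ changes $S_tg$ by at most $2\,\mathbf E1_{\{v\in\{X_t,Y_t,Z_t\}\}}\le6M^2\pi(v)$.

(ii) By \eqref{basic} and \eqref{gap}, $|S_T\bm-m|\le Me^{-\gamma T}$. To handle $g$, let $T=2s$, $h=P_s\sigma$, and
$$
D=|h(X_s)-m|+|h(Y_s)-m|+|h(Z_s)-m| .
$$
By \eqref{gap} and \eqref{marg}, $\mathbf ED\le3M^2e^{-\gamma s}$. Let $\mathcal G_s$ be the history of the walks up to time $s$, and let $H$ be the conditional mean of $\sigma(X_T)\sigma(Y_T)\sigma(Z_T)-\sigma(X_T)$ given $\mathcal G_s$.

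On $\{\tau\le s\}$, two of the walks have merged, and their spins multiply to 1. If $W$ is the remaining walk, then $H=h(W_s)-h(X_s)$, so $|H|\le2D$.

On $\{\tau>s\}$, couple the walks after time $s$ with independent ones, so that the two systems agree until time $\tau$. This shows that $H$ is within $2P(\tau\le2s\mid\mathcal G_s)$ of $h(X_s)h(Y_s)h(Z_s)-h(X_s)$, which in turn is within $2D$ of $m^3-m$.

Since $S_{2s}g=\frac12\mathbf EH$, the two cases give
$$
\big|S_{2s}g-\tfrac12\kappa_n(s)(m^3-m)\big|\le3M^2e^{-\gamma s}+\kappa_n(s)-\kappa_n(2s).
$$
Choose $s$ large using \eqref{cp}, and then apply \eqref{kappa} at $s$ and $2s$.
\end{proof}

\subsection{Concentration estimates}

We begin with the usual exponential martingale bound. From now on $\lambda\ge1$.

\begin{lemma}\label{mart}
Let $f(s,\xi)$, $0\le s\le t$, be continuously differentiable in $s$. Suppose that a flip changes $f$ by at most $B/n$, and a wake-up changes it by at most $B/(\lambda n)$, where $B\ge1$. Let
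$$
N_s=f(s,\xi_s)-f(0,\xi_0)-\int_0^s(\partial_r+L)f(r,\xi_r)\,dr .
$$
Then for $0<\delta\le1$,
$$
P\Big(\sup_{s\le t}|N_s|>\delta\Big)\le2\exp\Big(-\frac{\delta^2n}{8MB^2(1+t)}\Big).
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the change in $f$ caused by a transition, and let $\sum'$ denote the sum over the transitions out of the current state, weighted by their rates. For every $\theta$,
$$
\exp\Big(\theta N_s-\int_0^s{\sum}'(e^{\theta\Delta}-1-\theta\Delta)\,dr\Big)
$$
is a martingale. Flips have total rate at most $Mn$ and wake-ups at most $\lambda n$, so $\sum'\Delta^2\le2MB^2/n$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the process $\exp(\theta N_s-2MB^2\theta^2s/n)$ is a supermartingale when $|\theta|\le n/B$. Apply the maximal inequality with $\theta=\pm\delta n/(4MB^2(1+t))$.
\end{proof}

\begin{lemma}\label{compare}
Let $T\ge1$ and $0<\delta\le1$. There are $\lambda_0,c$ such that, for $\lambda\ge\lambda_0$, $t\le T$, $\phi\in\{m,\bm,g\}$, and every initial state,
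$$
P\big(|\phi(\sigma_t)-S_t\phi(\sigma_0)|>\delta\big)\le4e^{-cn}.
$$
\end{lemma}

\begin{proof}
Put $\psi_s=S_{t-s}\phi$ and $B_0=6M^4$. On functions of $\sigma$, the generator $L$ differs from the voter generator only by omitting flips at latent vertices. So Lemma \ref{dual}(i) gives $|(\partial_s+L)\psi_s|\le B_0\bl$. Also $L\bl\le M-\lambda\bl$. Therefore
$$
f=\psi_s+B_0\bl/\lambda\quad\text{satisfies}\quad(\partial_s+L)f\le B_0M/\lambda .
$$
It follows that
$$
\phi(\sigma_t)\le f(t,\xi_t)\le S_t\phi(\sigma_0)+B_0(1+MT)/\lambda+N_t .
$$
For large $\lambda$ the middle term is at most $\delta/2$. Apply Lemma \ref{mart} with $B=2B_0$ and $\delta/2$, and then repeat the argument for $-\phi$.
\end{proof}

We need two more elementary bounds. Construct the process from independent Poisson marks: arrows from $y$ to $x$ at rate $q(x,y)$, and wake-up marks at $x$ at rate $\lambda$. A vertex can be latent at time $t$ only if its most recent mark is an incoming arrow, or it started latent and has had no mark. These events are independent for different vertices, so Hoeffding's inequality gives
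\begin{equation}\label{latent}
P\big(\bl(\xi_t)>M/\lambda+e^{-\lambda t}\,\bl(\xi_0)+\delta\big)\le e^{-2\delta^2n}.
\end{equation}
Next, the total jump rate is at most $R=(M+\lambda)n$. On entering a set of states $\mathcal B$, the chain therefore stays put for time $1/R$ with probability at least $1/e$. By the strong Markov property, for any initial distribution,
\begin{equation}\label{alltimes}
P\big(\xi_s\in\mathcal B\text{ for some }s\in[t_1,t_2]\big)\le eR\int_{t_1}^{t_2+1}P(\xi_s\in\mathcal B)\,ds .
\end{equation}

\subsection{Bounding the drift}

Call a state \emph{$\delta$-balanced} if $\bl$, $|\bm-m|$, and $|g-b(m)|$ are all at most $\delta$.

\begin{lemma}\label{balanced}
Let $0<\delta\le1$ and $t_0\ge1$. There are $T,\lambda_0,c,C$ such that, for typical $G_n$, $\lambda_0\le\lambda\le n$, and every initial state,
$$
P\big(\xi_s\text{ is $\delta$-balanced for all }s\in[T,\lambda t_0]\big)\ge1-Ce^{-cn}.
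$$
\end{lemma}

\begin{proof}
Let $\delta'=\delta/(M^2+3)$, and take $T$ from Lemma \ref{dual}(ii) for $\delta'$. By that lemma and Lemma \ref{compare}, outside an event of probability $Ce^{-cn}$,
\begin{gather*}
|m(\sigma_T)-m(\sigma_0)|\le\delta',\qquad
|\bm(\sigma_T)-m(\sigma_0)|\le2\delta',\\
|g(\sigma_T)-b(m(\sigma_0))|\le2\delta'.
\end{gather*}
Together with \eqref{latent} and $|b'|\le M^2$, this shows that for large $\lambda$ the state $\xi_T$ is $\delta$-balanced except with probability $Ce^{-cn}$. The bound is uniform in the initial state, so by the Markov property it holds at each time $s\ge T$. Now use \eqref{alltimes}. This costs a factor $O(n^3)$, which is absorbed by decreasing $c$.
\end{proof}

The next lemma yields both the ODE limit and persistence.

\begin{lemma}\label{block}
Let $\ep>0$ and $t_0\ge1$. There are $T,\lambda_0,c,C$ such that the following holds for typical $G_n$, $\lambda_0\le\lambda\le n$, and every initial state. If $u$ solves \eqref{ODE} with $u(0)=V^n(0)$, then with probability at least $1-Ce^{-cn/\lambda}$,
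$$
|U^n(t)-u(t)|\le\ep\quad\text{and}\quad|V^n(t)-u(t)|\le\ep\qquad\text{for all }t\in[T/\lambda,t_0].
$$
\end{lemma}

\begin{proof}
Let $\delta>0$, and let $N$ be the martingale of Lemma \ref{mart} for $f=F$. By Lemma \ref{drift} we may take $B=2M+K$. With probability at least $1-Ce^{-cn/\lambda}$, we have $|N_s|\le\delta$ for all $s\le\lambda t_0$, and the event in Lemma \ref{balanced} occurs. Assume both.

Write $m_t=m(\sigma_{\lambda t})$. By the definitions of $F$ and $N$,
\begin{align*}
m_t-m_0-\int_0^tb(m_s)\,ds={}&\frac{A(\xi_{\lambda t})-A(\xi_0)}\lambda+N_{\lambda t}\\
&+\int_0^t\big[\lambda LF(\xi_{\lambda s})-b(m_s)\big]\,ds .
\end{align*}
By Lemma \ref{drift}, the last integrand is always at most $KM+M^2$ in absolute value, and it is at most $(K+1)\delta$ when $s\ge T/\lambda$. Gronwall's inequality gives
$$
\sup_{t\le t_0}|m_t-(2u(t)-1)|\le e^{M^2t_0}\Big[\delta+(K+1)\delta t_0+\frac{4M+(KM+M^2)T}\lambda\Big].
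$$
The left side is $2\sup_{t\le t_0}|V^n(t)-u(t)|$. In a $\delta$-balanced state, $|U^n-V^n|\le\bl+|\bm-m|/2\le2\delta$. To finish, choose $\delta$ small, which fixes $T$, and then choose $\lambda_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
The first assertion follows from Lemma \ref{block}, since $n/\lambda_n\to\infty$, $T/\lambda_n\to0$, and solutions of \eqref{ODE} depend continuously on their initial values.

For the second assertion, it remains to control $U^n$ on $[0,T/\lambda]$. Fix $s\le T+1$. We claim that for large $n$,
$$
P\big(|S_s\bm(\sigma_0)-(2u_0-1)|>\ep\big)\le2e^{-cn}.
$$
In case (a), $S_s\bm=\bm=m$, so this is immediate once we condition on an initial state with $|V^n(0)-u_0|\le\ep/2$. In case (b), $S_s\bm(\sigma_0)$ is an average of i.i.d.\ spins with weights at most $M^2/n$, and Hoeffding's inequality applies.

Lemma \ref{compare} and \eqref{latent}, with $\bl(\xi_0)=0$, now give $P(|U^n(s/\lambda)-u_0|>2\ep)\le Ce^{-cn}$ for each $s\le T+1$. By \eqref{alltimes}, with high probability $|U^n-u_0|\le2\ep$ throughout $[0,T/\lambda]$. Since $u$ is continuous at 0 and $\ep$ is arbitrary, the proof is complete.
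\end{proof}

\section{Proof of Theorem \ref{persist}}

We may assume that $a,\ep\le1/4$. Let $I=[a/M,1-a/M]$ and $J=[1/2-\ep,1/2+\ep]\subset I$. By \eqref{basic}, $V^n(0)\in I$. Since $c_p>0$, there is a $T_0\ge1$ such that every solution of \eqref{ODE} that starts in $I$ is within $\ep/2$ of $1/2$ at all times $t\ge T_0$. We use Lemma \ref{block} with $\ep/2$ and $t_0=2T_0$, and increase $\lambda_0$ so that $T/\lambda_0\le T_0$.

Let $\Omega_j$ be the event that $V^n(jT_0)\in I$ but at least one of $U^n,V^n$ takes a value outside $J$ during $[(j+1)T_0,(j+2)T_0]$. By Lemma \ref{block} and the Markov property, $P(\Omega_j)\le Ce^{-cn/\lambda}$. If none of $\Omega_0,\dots,\Omega_i$ occurs, then induction on $j$ shows that $U^n$ and $V^n$ stay in $J$ throughout $[T_0,(i+2)T_0]$. Take $i=\lfloor e^{cn/(2\lambda)}\rfloor$. The total probability of failure is at most $2Ce^{-cn/(2\lambda)}$, which proves the theorem with $c/2$ in place of $c$. \qed

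\section{Proof of Theorem \ref{upper}}

The only earlier result we need is Lemma \ref{drift}. Let $\lambda\ge24KM^3$ and $\theta=8KM^2n/\lambda$. Then $|F|\le2$. By \eqref{basic} and Lemma \ref{drift}, a flip changes $F$ by an amount $\Delta$ with
$$
\frac1{Mn}\le|\Delta|\le\frac{3M}n,\qquad\text{so that}\quad|\theta\Delta|\le1 .
$$
For flips we use $e^y-1\ge y+y^2/4$, valid for $|y|\le1$, and for wake-ups we use $e^y-1\ge y$. This gives
$$
e^{-\theta F}Le^{\theta F}\ge\theta LF+\frac{\theta^2\,\Gamma}{4M^2n^2}
\ge\frac{\theta\,\Gamma}n\Big(-\frac K\lambda+\frac{2K}\lambda\Big)\ge\frac\Gamma{\lambda^2}.
$$
By Dynkin's formula, for every $t$,
$$
e^{2\theta}\ge Ee^{\theta F(\xi_t)}\ge e^{-2\theta}\lambda^{-2}\,E\int_0^t\Gamma(\xi_s)\,ds .
$$
The last expectation is the mean number of flips by time $t$. Hence the mean number of flips that ever occur is at most $\lambda^2e^{4\theta}$. The number of wake-ups exceeds the number of flips by at most $n$, so the mean number of transitions is at most $2\lambda^2e^{4\theta}+n$.

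Before absorption the total jump rate is at least $1/M$. Indeed, either some vertex is latent, or all vertices are active and, by connectedness, two neighbors disagree. Therefore
$$
E\tau_{\rm abs}\le M\big(2\lambda^2e^{4\theta}+n\big).
$$
Since $n\le\lambda e^{n/\lambda}$, the right side is at most $C\lambda^2e^{Cn/\lambda}$. \qed

\begin{thebibliography}{99}

\bibitem{Chen}
Chen, Y.-T. (2020) The replicator equation in stochastic spatial evolutionary games. arXiv:2010.06025.

\bibitem{CCC}
Chen, Y.-T., Choi, J., and Cox, J.T. (2016) On the convergence of densities of finite voter models to the Wright--Fisher diffusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 286--322.

\bibitem{CD}
Cox, J.T., and Durrett, R. (2016) Evolutionary games on the torus with weak selection. \emph{Stochastic Process. Appl.} 126, 2388--2409.

\bibitem{CDP}
Cox, J.T., Durrett, R., and Perkins, E.A. (2013) Voter model perturbations and reaction diffusion equations. \emph{Ast\'erisque} 349.

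\bibitem{DN}
Darling, R.W.R., and Norris, J.R. (2008) Differential equation approximations for Markov chains. \emph{Probab. Surveys} 5, 37--79.

\bibitem{RGD}
Durrett, R. (2007) \emph{Random Graph Dynamics.} Cambridge University Press.

\bibitem{GMS}
Gkantsidis, C., Mihail, M., and Saberi, A. (2003) Conductance and congestion in power law graphs. \emph{Proc. ACM SIGMETRICS}, 148--159.

\bibitem{vdH}
van der Hofstad, R. (2024) \emph{Random Graphs and Complex Networks, Volume 2.} Cambridge University Press.

\bibitem{HD}
Huo, R., and Durrett, R. (2018) Latent voter model on locally tree-like random graphs. \emph{Stochastic Process. Appl.} 128, 1590--1614. arXiv:1605.09039.

\bibitem{LSB}
Lambiotte, R., Saram\"aki, J., and Blondel, V.D. (2009) Dynamics of latent voters. \emph{Phys. Rev. E} 79, 046107.

\bibitem{Lig}
Liggett, T.M. (1985) \emph{Interacting Particle Systems.} Springer, New York.

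\bibitem{PSV}
Papanicolaou, G.C., Stroock, D., and Varadhan, S.R.S. (1977) Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Series III.

\end{thebibliography}

\end{document}
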